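\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newcommand{\claimend}{\hfill$\blacksquare$\medskip}

\title{\bfseries Every graph with no odd hole and no long fork is 2-divisible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$2$-divisible} if each of its induced subgraphs with at least one edge can be split into two parts of smaller clique number. Ho\`ang and McDiarmid conjectured that every graph with no odd hole is $2$-divisible. A \emph{fork} is the tree with degree sequence $(3,2,1,1,1)$, and a \emph{long fork} is a subdivision of a fork with at least six vertices. We prove that every graph with no odd hole and no induced long fork has a $2$-coloring in which no maximal clique of size at least two is monochromatic. Hence the conjecture holds for graphs with no induced long fork. This settles the fork-free case, and gives a common extension of the theorem of Ho\`ang and McDiarmid on claw-free graphs and the theorem of Chudnovsky and Sivaraman on $P_5$-free graphs.
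\end{abstract}

\section{Introduction}

All graphs considered here are finite and simple. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of $G$, and $P_k$ and $C_k$ for the path and the cycle on $k$ vertices. For a family $\mathcal F$ of graphs, $G$ is \emph{$\mathcal F$-free} if no induced subgraph of $G$ is isomorphic to a member of $\mathcal F$. An \emph{odd hole} is an induced cycle of odd length at least five, and an \emph{odd antihole} is the complement of an odd hole. A graph is \emph{perfect} if $\chi=\omega$ holds in all its induced subgraphs.

\begin{theorem}[Chudnovsky--Robertson--Seymour--Thomas~\cite{SPGT}]\label{thm:spgt}
The perfect graphs are exactly the \{odd hole, odd antihole\}-free graphs.
\end{theorem}

Much less is known when only odd holes are excluded. Scott and Seymour~\cite{SS} bounded the chromatic number of such graphs by a doubly exponential function of the clique number; see~\cite{Improved} for a recent improvement. Ho\`ang and McDiarmid~\cite{HM} proposed a structural reason for such a bound. A \emph{$2$-division} of a graph $H$ is a partition $(A,B)$ of $V(H)$ with $\omega(H[A])<\omega(H)$ and $\omega(H[B])<\omega(H)$. A graph is \emph{$2$-divisible} if each of its induced subgraphs with at least one edge has a $2$-division. Perfect graphs are $2$-divisible, and odd holes are not.

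\begin{conjecture}[Ho\`ang--McDiarmid~\cite{HM}]\label{conj:HM}
Every graph with no odd hole is $2$-divisible.
\end{conjecture}

The conjecture is open, but it has been verified when one more small graph is excluded. Ho\`ang and McDiarmid~\cite{HM} proved it for claw-free graphs, where the \emph{claw} is $K_{1,3}$. Chudnovsky and Sivaraman~\cite{CS} proved it for $P_5$-free graphs. Ho\`ang~\cite{Hoang} treated banner-free graphs, and Dong, Song, and Xu~\cite{DSX} treated graphs with no induced bull, dart, or racket, each exclusion being taken separately. The $K_4$-free case follows from the theorem of Chudnovsky, Robertson, Seymour, and Thomas~\cite{K4} that \{odd hole, $K_4$\}-free graphs are $4$-colorable.

A stronger property concerns all maximal cliques. A \emph{$2$-clique-coloring} colors the vertices red and blue so that no maximal clique with at least two vertices is monochromatic. In a graph with an edge, the two color classes then form a $2$-division. Duffus, Sands, Sauer, and Woodrow~\cite{DSSW} asked whether a bounded number of colors always suffices to clique-color a perfect graph, and Charbit, Penev, Thomass\'e, and Trotignon~\cite{CPTT} showed that the answer is no. So the stronger property can only hold in special classes. One of them is the following.

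\begin{theorem}[Bacs\'o--Gravier--Gy\'arf\'as--Preissmann--Seb\H{o}~\cite{BGGPS}]\label{thm:claw}
Every \{odd hole, claw\}-free graph is $2$-clique-colorable.
\end{theorem}

D\'efossez~\cite{Defossez} obtained the same conclusion for \{odd hole, $K_2\cup2K_1$\}-free graphs. Clique-colorings of graphs with no long induced path were studied by Gravier, Ho\`ang, and Maffray~\cite{GHM}.

Let $S_{a,b,c}$ be the subdivision of the claw whose three legs have lengths $a,b,c$. The \emph{fork} is $S_{1,1,2}$, and a \emph{long fork} is a subdivision of the fork with at least six vertices. A graph has no induced long fork if and only if it is $\{S_{1,1,3},S_{1,2,2}\}$-free; see Figure~\ref{fig:trees}. Each of these two trees contains both the fork and $P_5$ as induced subgraphs, and the fork contains the claw and $K_2\cup2K_1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,v/.style={circle,fill,inner sep=1.6pt}]
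\node[v,label=above:$c$] (c) at (0,0) {};
\node[v,label=left:$y$] (y) at (-0.8,0.6) {};
\node[v,label=left:$z$] (z) at (-0.8,-0.6) {};
\node[v,label=above:$p$] (p) at (1,0) {};
\node[v,label=above:$q$] (q) at (2,0) {};
\draw (y)--(c)--(z) (c)--(p)--(q);
\node at (0.6,-1.4) {fork $(c;y,z;p,q)$};
\begin{scope}[xshift=5cm]
\node[v,label=above:$c$] (c) at (0,0) {};
\node[v,label=left:$y$] (y) at (-0.8,0.6) {};
\node[v,label=left:$z$] (z) at (-0.8,-0.6) {};
\node[v,label=above:$p$] (p) at (1,0) {};
\node[v,label=above:$q$] (q) at (2,0) {};
\node[v,label=above:$r$] (r) at (3,0) {};
\draw (y)--(c)--(z) (c)--(p)--(q)--(r);
\node at (1.1,-1.4) {$S_{1,1,3}$ $(c;y,z;p,q,r)$};
\end{scope}
\begin{scope}[xshift=11.5cm]
\node[v,label=above:$c$] (c) at (0,0) {};
\node[v,label=left:$y$] (y) at (-1,0) {};
\node[v,label=above:$p$] (p) at (0.8,0.6) {};
\node[v,label=above:$q$] (q) at (1.8,0.6) {};
\node[v,label=above:$r$] (r) at (0.8,-0.6) {};
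\node[v,label=above:$s$] (s) at (1.8,-0.6) {};
\draw (y)--(c)--(p)--(q) (c)--(r)--(s);
\node at (0.5,-1.4) {$S_{1,2,2}$ $(c;y;p,q;r,s)$};
\end{scope}
\end{tikzpicture}
\caption{The three trees and our notation for their induced copies.}
\label{fig:trees}
\end{figure}

Our main result is as follows.

\begin{theorem}\label{thm:main}
Every \{odd hole, $S_{1,1,3}$, $S_{1,2,2}$\}-free graph is $2$-clique-colorable.
\end{theorem}

This confirms Conjecture~\ref{conj:HM} for graphs with no induced long fork.

\begin{corollary}\label{cor:main}
A graph with no induced long fork is $2$-divisible if and only if it has no odd hole.
\end{corollary}

\begin{proof}
An odd hole has clique number two and is not bipartite, so it has no $2$-division. Conversely, suppose that there is no odd hole, and let $H$ be an induced subgraph with an edge. Every maximum clique of $H$ is maximal and has at least two vertices. Hence the $2$-clique-coloring of $H$ given by Theorem~\ref{thm:main} is a $2$-division.
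\end{proof}

Corollary~\ref{cor:main} contains the claw-free case~\cite{HM} and the $P_5$-free case~\cite{CS}. To our knowledge, it is new even for fork-free graphs. Theorem~\ref{thm:main} also extends Theorem~\ref{thm:claw}, which we use, and the result of D\'efossez.

We deduce Theorem~\ref{thm:main} from a structure theorem in which the only excluded hole is $C_5$. A \emph{clique transversal} is a vertex set that meets every maximal clique. Prime graphs are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:structure}
Let $G$ be a prime $\{C_5,S_{1,1,3},S_{1,2,2}\}$-free graph. Then at least one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $G$ is claw-free;
\item the neighborhood of some vertex is a clique transversal;
\item some independent set is a clique transversal.
\end{enumerate}
\end{theorem}

Passing from fork-free graphs to claw-free graphs by means of homogeneous sets is a known strategy. Lozin and Milani\v{c}~\cite{LM} used it for the maximum weight independent set problem, and Xu and Zhuang~\cite{XZ} used it for perfect divisibility. Dividing a graph by the neighborhood of one vertex, as in outcome (ii), is the method of~\cite{CS}.

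Section~\ref{sec:prelim} describes minimal counterexamples and proves two lemmas on neighborhoods. Sections~\ref{sec:fork} and~\ref{sec:claw} study prime graphs in which outcome (ii) fails: the first excludes the fork, and the second deals with the claw. Section~\ref{sec:proof} completes the proofs of Theorems~\ref{thm:structure} and~\ref{thm:main}. In Section~\ref{sec:remarks} we treat two more classes, and deduce that Conjecture~\ref{conj:HM} holds for $F$-free graphs whenever $F$ has four vertices.

\section{Clique transversals and minimal counterexamples}\label{sec:prelim}

We write $u\sim v$ if $u$ and $v$ are adjacent, and $u\nsim v$ otherwise. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $M(X)=V(G)\setminus(X\cup N(X))$. We write $N(v)$ and $M(v)$ when $X=\{v\}$, and put $N_X(v)=N(v)\cap X$. A vertex $v\notin X$ is \emph{complete} to $X$ if $N_X(v)=X$, \emph{anticomplete} to $X$ if $N_X(v)=\emptyset$, and \emph{mixed} on $X$ otherwise.

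A \emph{component} of $X$ is the vertex set of a component of $G[X]$, and an \emph{anticomponent} of $X$ is the vertex set of a component of the complement of $G[X]$. If $v$ is mixed on a component, then it is adjacent to exactly one vertex of some adjacent pair in that component. The same holds for an anticomponent and a nonadjacent pair.

A set $X$ with $2\le|X|<|V(G)|$ is \emph{homogeneous} if no vertex is mixed on it. A graph is \emph{prime} if it is connected, has at least three vertices, and has no homogeneous set. We call $G$ \emph{spread} if, for every vertex $v$, some maximal clique of $G$ is contained in $M(v)$.

\begin{lemma}\label{lem:spread}
A graph with no isolated vertex is spread if and only if no neighborhood $N(v)$ is a clique transversal.
\end{lemma}

\begin{proof}
A maximal clique containing $v$ has another vertex, and so it meets $N(v)$. Thus a maximal clique misses $N(v)$ exactly when it lies in $M(v)$.
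\end{proof}

\subsection{Properties of minimal counterexamples}

\begin{lemma}\label{lem:minimal}
Suppose that $G$ is not $2$-clique-colorable, but all its proper induced subgraphs are. Then $G$ is prime and spread, and it has no independent clique transversal.
\end{lemma}

\begin{proof}
Components can be colored separately, so $G$ is connected. Clearly it has at least three vertices. In particular, all its maximal cliques have at least two vertices.

Suppose that $X$ is a homogeneous set. Choose $x\in X$ and put $G'=G-(X\setminus\{x\})$. Then $G'$ is connected and has at least two vertices, so none of its maximal cliques is a single vertex. Take a $2$-clique-coloring of $G'$, and give all of $X$ the color of $x$. Let $K$ be a maximal clique of $G$. If $K$ misses $X$, then it is a maximal clique of $G'$. If $K$ meets $X$, then $(K\setminus X)\cup\{x\}$ is a maximal clique of $G'$, because a vertex of $G'$ complete to this clique would be complete to $K$. In both cases $K$ receives both colors, a contradiction. Hence $G$ is prime.

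If a clique transversal contains no maximal clique, then coloring it red and all other vertices blue gives a $2$-clique-coloring. Neither a neighborhood nor an independent set contains a maximal clique of $G$. So neither is a clique transversal, and $G$ is spread by Lemma~\ref{lem:spread}.
\end{proof}

\subsection{Two lemmas on neighborhoods}

The first lemma is a standard consequence of excluding $C_5$.

\begin{lemma}\label{lem:nested}
Let $G$ be $C_5$-free, let $v\in V(G)$, and let $K\subseteq M(v)$ be a maximal clique of $G$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $x,y\in N(v)$ are nonadjacent, then one of $N_K(x)$ and $N_K(y)$ contains the other.
\item For every independent set $I\subseteq N(v)$, some vertex of $K$ is anticomplete to $I\cup\{v\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a\in N_K(x)\setminus N_K(y)$ and $b\in N_K(y)\setminus N_K(x)$, then $vxabyv$ is an induced $C_5$. This proves (i). By (i), the sets $N_K(x)$ with $x\in I$ form a chain. Each is a proper subset of $K$, since $K$ is maximal. Hence their union is not $K$, which proves (ii).
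\end{proof}

In the fork $(c;y,z;p,q)$ of Figure~\ref{fig:trees}, we call $y$ and $z$ the \emph{short leaves}. The second lemma finds a fork in a prime graph and controls where it lies.

\begin{lemma}\label{lem:newfork}
Let $G$ be prime, let $C\subseteq V(G)$ be nonempty, and let $Z$ be a component of $M(C)$. Suppose that two distinct nonadjacent vertices of $Z$ are both complete to $N(C)$. Then $G$ has an induced fork $(n;k,z;p,q)$ with $k\in C$ and $z,p,q\in Z$.
\end{lemma}

\begin{proof}
Let $W$ be the set of vertices of $Z$ that are complete to $N(C)$, and let $L$ be the anticomponent of $W$ containing the two given vertices. Since $G$ is prime, some vertex $q\notin L$ is mixed on $L$. It has a neighbor in $L$, so $q\notin C$. It has a non-neighbor in $L$, so $q\notin N(C)$. Therefore $q\in M(C)$, and hence $q\in Z$. Every vertex of $W\setminus L$ is complete to $L$, so $q\notin W$.

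Choose $n\in N(C)$ with $n\nsim q$, and a neighbor $k\in C$ of $n$. Choose nonadjacent $p,z\in L$ with $q\sim p$ and $q\nsim z$. Then $(n;k,z;p,q)$ is an induced fork.
\end{proof}

\section{Reduction to fork-free graphs}\label{sec:fork}

We first show that, in a spread graph, the two short leaves of a fork have the same neighbors on the boundary of some connected set far from the fork.

\begin{lemma}\label{lem:key}
Let $G$ be a spread $\{C_5,S_{1,1,3},S_{1,2,2}\}$-free graph, and let $F=(c;y,z;p,q)$ be an induced fork. Then $M(V(F))$ has a component $C$ such that both $y$ and $z$ are complete to $N(C)$.
\end{lemma}

\begin{proof}
Choose a maximal clique $K\subseteq M(c)$. By Lemma~\ref{lem:nested}(ii), some $k_0\in K$ is anticomplete to $\{c,y,z,p\}$. We have $k_0\ne q$ because $q\sim p$. Also $k_0\nsim q$, since otherwise $(c;y,z;p,q,k_0)$ is an induced $S_{1,1,3}$. Thus $k_0\in M(V(F))$. Let $C$ be the component of $M(V(F))$ containing $k_0$. Every vertex of $N(C)$ lies outside $F$ and has a neighbor in $F$.

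\begin{claim}\label{cl:attach}
If $w\in N(C)$ and $w\nsim y$, then $w\sim c$ and $w$ is complete to $C$.
\end{claim}

Let $k\in C$ be a neighbor of $w$, and suppose first that $w\nsim c$. Then $w$ has a neighbor in $\{z,p,q\}$, and each possibility gives a forbidden induced subgraph.
\begin{itemize}[nosep]
\item If $w\nsim z$ and $w\nsim p$, then $w\sim q$, and $(c;y,z;p,q,w)$ is an $S_{1,1,3}$.
\item If $w\nsim z$ and $w\sim p$, then $(c;y,z;p,w,k)$ is an $S_{1,1,3}$.
\item If $w\sim z$ and $w\nsim p$, then $(c;y,p;z,w,k)$ is an $S_{1,1,3}$.
\item If $w\sim z$, $w\sim p$, and $w\nsim q$, then $(p;q;c,y;w,k)$ is an $S_{1,2,2}$.
\item If $w$ is complete to $\{z,p,q\}$, then $(w;k,q;z,c,y)$ is an $S_{1,1,3}$.
\end{itemize}
Hence $w\sim c$. Suppose now that $w$ is mixed on $C$. We may choose $k$ so that it has a neighbor $k'\in C$ with $w\nsim k'$. Again each possibility is forbidden.
\begin{itemize}[nosep]
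\item If $w\nsim x$ for some $x\in\{z,p\}$, then $(c;y,x;w,k,k')$ is an $S_{1,1,3}$.
\item If $w\sim z$, $w\sim p$, and $w\nsim q$, then $(w;z;p,q;k,k')$ is an $S_{1,2,2}$.
\item If $w$ is complete to $\{z,p,q\}$, then $(w;q;c,y;k,k')$ is an $S_{1,2,2}$.
\end{itemize}
This proves Claim~\ref{cl:attach}.\claimend

Suppose that some $w\in N(C)$ is nonadjacent to $y$. By Claim~\ref{cl:attach}, $w$ is adjacent to $c$ and complete to $C$. In particular, $w\notin K$. Since $K$ is maximal, $w$ has a non-neighbor $k_1\in K$. Then $k_1\notin C$ and $k_1\sim k_0$, so $k_1\in N(C)$. As $k_1\nsim c$, Claim~\ref{cl:attach} applied to $k_1$ gives $k_1\sim y$. Now $cyk_1k_0wc$ is an induced $C_5$, a contradiction.

Therefore $y$ is complete to $N(C)$. The choice of $C$ is symmetric in $y$ and $z$, so $z$ is complete to $N(C)$ as well.
\end{proof}

Lemmas~\ref{lem:key} and~\ref{lem:newfork} together turn any fork into another one that is larger in a suitable sense.

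\begin{theorem}\label{thm:forkfree}
Every prime spread $\{C_5,S_{1,1,3},S_{1,2,2}\}$-free graph is fork-free.
\end{theorem}

\begin{proof}
Suppose not. Among all induced forks $F=(c;y,z;p,q)$ and both choices of the short leaf $y$, choose one for which the component $Z$ of $M(y)$ containing $p$ is as large as possible. Let $C$ be given by Lemma~\ref{lem:key}.

The set $C$ induces a connected subgraph of $G[M(y)]$, and $N(C)\subseteq N(y)$. Hence $C$ is a component of $M(y)$. Since $p\notin C$, it is different from $Z$, and so $Z\subseteq M(C)$. Also $V(F)\subseteq M(C)$. The set $Z\cup V(F)$ induces a connected subgraph, so it lies in one component $Z'$ of $M(C)$. As $c\in Z'\setminus Z$, we have $|Z'|>|Z|$.

The vertices $y,z\in Z'$ are nonadjacent and complete to $N(C)$. By Lemma~\ref{lem:newfork}, there is an induced fork $(n;k,z';p',q')$ with $k\in C$ and $p'\in Z'$. Since $Z'\subseteq M(k)$, the component of $M(k)$ containing $p'$ includes $Z'$. This contradicts the choice of $F$ and $y$.
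\end{proof}

\section{Reduction to claw-free graphs}\label{sec:claw}

It remains to handle spread fork-free graphs that contain a claw.

\begin{theorem}\label{thm:stable}
Let $G$ be a prime spread \{$C_5$, fork\}-free graph that contains an induced claw. Then $G$ has an independent clique transversal.
\end{theorem}

\begin{proof}
\setcounter{claim}{0}
Let $m$ be the maximum size of an independent set contained in the neighborhood of a vertex. Then $m\ge3$. A \emph{star} is a pair $(c,I)$ in which $I\subseteq N(c)$ is an independent set of size $m$. For a star $(c,I)$, put $T(c,I)=M(I\cup\{c\})$. This set is nonempty by Lemma~\ref{lem:nested}(ii), because $G$ is spread. The next three claims hold for every star $(c,I)$, and in them we write $T=T(c,I)$.

\begin{claim}\label{cl:one}
$T$ is independent, and every neighbor of a vertex of $T$ has exactly one non-neighbor in $I$.
\end{claim}

Let $n\notin T$ be adjacent to $k\in T$. Then $n$ lies outside $I\cup\{c\}$ and has a neighbor in this set. Suppose that $n$ has two non-neighbors $y,z\in I$. If $n\sim c$, then $(c;y,z;n,k)$ is a fork. If $n\nsim c$, then $n$ has a neighbor $p\in I$, and $(c;y,z;p,n)$ is a fork. So $n$ has at most one non-neighbor in $I$. If it has none, then $I\cup\{k\}$ is an independent subset of $N(n)$ of size $m+1$. Hence it has exactly one.

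Suppose that some component of $T$ has at least two vertices. Since $G$ is prime, a vertex $n$ is mixed on it, and $n\notin T$. Choose adjacent $k,k'\in T$ with $n\sim k$ and $n\nsim k'$. By the preceding paragraph, $n$ has two neighbors $y,z\in I$. Then $(n;y,z;k,k')$ is a fork, a contradiction. This proves Claim~\ref{cl:one}.\claimend

\begin{claim}\label{cl:two}
For $k\in T$, at most one vertex of $I$ is complete to $N(k)$.
\end{claim}

The set $I\cup\{c\}$ lies in one component of $M(k)$. If two vertices of $I$ were complete to $N(k)$, then Lemma~\ref{lem:newfork} with $C=\{k\}$ would give a fork. This proves Claim~\ref{cl:two}.\claimend

\begin{claim}\label{cl:three}
$|T|=1$.
\end{claim}

Suppose that $k,k'\in T$ are distinct. They have no common neighbor, since by Claim~\ref{cl:one} the neighborhood of such a vertex would contain an independent set of size $m+1$. Choose a neighbor $n$ of $k$, let $y$ be its non-neighbor in $I$, and put $I'=(I\setminus\{y\})\cup\{k\}$. Then $(n,I')$ is a star and $k'\in T(n,I')$. By Claim~\ref{cl:one} for this star, every neighbor of $k'$ has exactly one non-neighbor in $I'$. That non-neighbor is $k$. Hence all $m-1\ge2$ vertices of $I\setminus\{y\}$ are complete to $N(k')$, contrary to Claim~\ref{cl:two}. This proves Claim~\ref{cl:three}.\claimend

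Now fix a star $(c,I)$, write $T(c,I)=\{k\}$, and put $S=I\cup\{k\}$. Then $S$ is independent and $|S|\ge4$. Every vertex $u\notin S$ has a neighbor in $S$. Indeed, suppose that $u$ has none. Then $u\ne c$, and $u\nsim c$ by the definition of $m$. So $u\in T(c,I)$, which is impossible.

For $d\in S$, let $B_d$ be the set of vertices outside $S$ whose only non-neighbor in $S$ is $d$. Put $B=\bigcup_{d\in S}B_d$.

\begin{claim}\label{cl:four}
If $b\in B_d$, then $T(b,S\setminus\{d\})=\{d\}$ and $N(d)\subseteq B$. Moreover, at most one of the sets $B_d$ is empty.
\end{claim}

The pair $(b,S\setminus\{d\})$ is a star, and $d\in T(b,S\setminus\{d\})$. The first sentence follows from Claims~\ref{cl:three} and~\ref{cl:one} for this star. Since $c\in B_k$, the set $B_k$ is nonempty and $N(k)\subseteq B$. By Claim~\ref{cl:two}, all but at most one vertex $d\in I$ has a non-neighbor in $N(k)$, and such a non-neighbor belongs to $B_d$. This proves Claim~\ref{cl:four}.\claimend

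We show that $S$ is a clique transversal. Suppose that a maximal clique $Q$ misses $S$.

Assume first that $B_d=\emptyset$ for some $d\in S$. Every vertex of $B$ is then adjacent to $d$. By Claim~\ref{cl:four}, a vertex outside $S\cup B$ has no neighbor in $S\setminus\{d\}$, so it is also adjacent to $d$. Thus $d$ is complete to $Q$, contrary to maximality.

Hence every $B_d$ is nonempty, and Claim~\ref{cl:four} gives $V(G)=S\cup B$. Each $d\in S$ has a non-neighbor in $Q$, so $Q$ meets every $B_d$. Choose distinct $d_0,d_1,d_2\in S$, and choose $b_i\in Q\cap B_{d_i}$ for $i\in\{0,1,2\}$. Let $K\subseteq M(b_0)$ be a maximal clique. By Lemma~\ref{lem:nested}(ii), $K$ meets $T(b_0,S\setminus\{d_0\})=\{d_0\}$. Therefore $d_0\in K$ and $K\setminus\{d_0\}\subseteq B$.

Let $i\in\{1,2\}$. The vertices $b_i$ and $d_i$ are nonadjacent neighbors of $b_0$, and $d_0\in N_K(b_i)\setminus N_K(d_i)$. By Lemma~\ref{lem:nested}(i), $N_K(d_i)\subseteq N_K(b_i)$. Since $K$ is maximal, $b_i$ has a non-neighbor $x_i\in K$. Then $x_i\ne d_0$ and $x_i\nsim d_i$, so $x_i\in B_{d_i}$.

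It follows that $x_2\in N_K(d_1)\setminus N_K(d_2)$ and $x_1\in N_K(d_2)\setminus N_K(d_1)$. As $d_1$ and $d_2$ are nonadjacent neighbors of $b_0$, this contradicts Lemma~\ref{lem:nested}(i). The proof of Theorem~\ref{thm:stable} is complete.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Assume that (i) and (ii) both fail. Then $G$ contains an induced claw, and it is spread by Lemma~\ref{lem:spread}. By Theorem~\ref{thm:forkfree}, $G$ is fork-free. Theorem~\ref{thm:stable} now gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a counterexample with the fewest vertices. The class is hereditary, so Lemma~\ref{lem:minimal} applies. Thus $G$ is prime, and outcomes (ii) and (iii) of Theorem~\ref{thm:structure} fail. Hence $G$ is claw-free. It has no odd hole, so it is $2$-clique-colorable by Theorem~\ref{thm:claw}, a contradiction.
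\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Lemma~\ref{lem:nested} also settles Conjecture~\ref{conj:HM} for two classes that are not covered by Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:more}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Every \{odd hole, $K_{1,3}\cup K_1$\}-free graph is $2$-clique-colorable.
\item Every $\{C_5,P_4\cup K_1\}$-free graph is $2$-divisible.
\end{enumerate}
\end{proposition}

\begin{proof}
A smallest counterexample to (i) is spread by Lemma~\ref{lem:minimal}, and contains an induced claw by Theorem~\ref{thm:claw}. By Lemma~\ref{lem:nested}(ii), some vertex is anticomplete to this claw, a contradiction.

For (ii), we first note that in a $P_4$-free graph $J$, every inclusion-minimal set $T$ meeting all maximum cliques is independent. We use induction on $|V(J)|$. If $J$ has at least two vertices, then it is the disjoint union or the join of two smaller graphs $J_1$ and $J_2$~\cite{Seinsche}. In a disjoint union, each $T\cap V(J_i)$ is either empty or such a minimal set for $J_i$. In a join, $T$ meets all maximum cliques of some $J_i$, and then $T\subseteq V(J_i)$ by minimality. In both cases induction applies.

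Since the class in (ii) is hereditary, it suffices to find a $2$-division of a member $G$ with $\omega=\omega(G)\ge2$. Fix a vertex $v$ with $N(v)\neq\emptyset$. Let $U$ be the set of $s\in M(v)$ such that $N(s)\cap N(v)$ contains no clique of size $\omega-1$.

We claim that $U$ meets every clique $K\subseteq M(v)$ of size $\omega$. Choose $n\in N(v)$ with $N_K(n)$ maximal under inclusion, and choose $s\in K\setminus N_K(n)$. If some $x\in N(s)\cap N(v)$ were nonadjacent to $n$, then Lemma~\ref{lem:nested}(i) would give $N_K(n)\subsetneq N_K(x)$. Hence every clique in $N(s)\cap N(v)$ can be enlarged by both $n$ and $v$, and so $s\in U$.

Let $T\subseteq U$ be minimal among the sets meeting all cliques of size $\omega$ in $M(v)$; possibly $T=\emptyset$. As $G[M(v)]$ is $P_4$-free, $T$ is independent. Then $N(v)\cup T$ contains no clique of size $\omega$, by the definition of $U$. Neither does $\{v\}\cup(M(v)\setminus T)$, by the choice of $T$. These two sets form a $2$-division.
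\end{proof}

\begin{corollary}
For every graph $F$ on four vertices, every \{odd hole, $F$\}-free graph is $2$-divisible.
\end{corollary}

\begin{proof}
There are eleven choices for $F$. The graphs $K_{1,3}$, $P_4$, $2K_2$, $P_3\cup K_1$, and $K_2\cup2K_1$ are induced subgraphs of the fork or of $P_5$, so Corollary~\ref{cor:main} applies. The case $F=4K_1$ follows from Proposition~\ref{prop:more}(i). Every odd antihole on at least seven vertices contains $C_4$, $K_4-e$, and the complement of $P_3\cup K_1$. In these three cases the graph is perfect by Theorem~\ref{thm:spgt}.

Finally, let $F$ be $K_4$ or $K_3\cup K_1$, and let $H$ be an induced subgraph with an edge. If $\omega(H)=2$, then $H$ is bipartite, so assume that $\omega(H)\ge3$. For $F=K_4$, the graph $H$ is $4$-colorable~\cite{K4}, and pairing the colors gives a $2$-division. For $F=K_3\cup K_1$, the set $M(v)$ contains no triangle for any vertex $v$ of $H$, and $(N(v),M(v)\cup\{v\})$ is a $2$-division.
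\end{proof}

Conjecture~\ref{conj:HM} remains open in general. Our proof of Lemma~\ref{lem:key} uses both trees in Theorem~\ref{thm:main}, which suggests the following next step.

\begin{question}
Is every \{odd hole, $S_{1,2,2}$\}-free graph $2$-divisible? Is every \{odd hole, $S_{1,1,3}$\}-free graph $2$-divisible?
\end{question}

\end{document}
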